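\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
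\newtheorem{remark}[theorem]{Remark}

\title{Isomorphisms of GIT quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L24, 14J50; Secondary 14E05, 14L30, 14M17}

\begin{document}

\begin{abstract}
Let a reductive group $H$ act on a rational homogeneous variety $X$, freely in codimension one. We show that a GIT quotient whose non-stable locus contains no divisor determines both $X$ and $H$, provided that the points with infinite stabilizer have large enough codimension. For complete flag varieties, codimension three suffices. More precisely, every isomorphism in codimension one between two such quotients lifts to the homogeneous varieties. Gale duality shows that our bound is optimal. We apply this to compute the automorphism groups of the configuration spaces of flags of a simple group, and to recover a reductive subgroup from an algebra of invariants.
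\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Many classical moduli spaces are GIT quotients of a rational homogeneous variety $X$ by a reductive group $H$. Examples are the spaces of configurations of points, linear subspaces or flags, and the weight varieties. The automorphisms of $X$ were determined by Demazure (cf. \cite{Dem}), and those normalizing $H$ act birationally on the quotient. This raises two questions: does the quotient have other symmetries, and does it remember the pair $(X,H)$? Some hypotheses are needed for a uniform answer. If divisors of $X$ are unstable, the quotient may be just a projective space. Even when they are not, Gale duality identifies configurations of $n$ points in $\P^{k-1}$ and in $\P^{n-k-1}$, and gives an extra involution when $n=2k$ (cf. \cite{EP}).

Answers are known for particular actions. Bolognesi and Massarenti computed the automorphisms of the symmetric quotient of $(\P^1)^n$ (cf. \cite{BM}), after the work of Bruno and Mella on $\overline M_{0,n}$ (cf. \cite{BrM}). Skorobogatov treated the action of a maximal torus on homogeneous varieties of Picard number one (cf. \cite{Sk}). Belmans, Brecan, Franzen and Reineke computed the vector fields on a large class of quiver moduli (cf. \cite{BBFR}). For torus actions one can lift automorphisms through the universal torsor. This is not enough when $H$ is semisimple, since the Cox ring of the quotient is then only a ring of $H$-invariants. To our knowledge, the two questions were open already for configurations of complete flags in $\C^k$, $k\geq3$.

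In this paper we answer both for arbitrary $H$, under a bound on the stabilizers. Let $f(X)$ be the largest dimension of a fiber of an elementary contraction of $X$; thus $f(X)=1$ for a complete flag variety. We call the pair $(X,H)$ {\em admissible} if $H$ acts freely outside a closed subset of codimension at least two, and
\begin{equation}\label{eq:adm}
\codim\{x\in X\mid H_x\mbox{ is infinite}\}\geq f(X)+2.
\end{equation}
We call a GIT quotient {\em maximal} if its non-stable locus has codimension at least two. Quotients of this kind were studied by Sepp\"anen and Tsanov for semisimple subgroups (cf. \cite{ST}), and by Barban, Bianco and Sol\'a Conde for maximal tori (cf. \cite{BBS}). Our main result describes the isomorphisms in codimension one, or {\em pseudo-isomorphisms}, between them.

\begin{theorem}\label{thm:intro}
Let $Y$ and $Y'$ be maximal quotients of two admissible pairs $(X,H)$ and $(X',H')$. Then every pseudo-isomorphism $Y\dashrightarrow Y'$ is induced by an isomorphism $g\colon X\to X'$ with $gHg^{-1}=H'$, unique up to composition with an element of $H'$. In particular, $Y$ determines the pair $(X,H)$, and its group of pseudo-automorphisms is
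\[\PsAut(Y)\simeq N_{\Aut(X)}(H)/H.\]
\end{theorem}

The statement becomes false if $f(X)+2$ is replaced by $f(X)+1$ in (\ref{eq:adm}) (cf. Remark \ref{rem:gale}). The theorem does not cover non-maximal quotients, nor infinite groups acting on varieties of Picard number one, which are never admissible.

The proof has two steps. In Section \ref{sec:fib} we show that the fibrations of $Y$ coming from the elementary contractions of $X$ can be recognized from its line bundles. The idea of recognizing forgetful maps goes back, in this context, to \cite{BrM}. In Section \ref{sec:main} we pull back to $X$ the principal $H'$-bundle over $Y'$. The matched fibrations give it a connection along the fibers of each elementary contraction, and these connections force it to be trivial.

Finally, in Section \ref{sec:appl} we check the hypotheses for two large classes of actions. If $K$ is a simple adjoint group and $(n-2)\rk K\geq 3$, the anticanonical quotient of $n$ copies of its complete flag variety satisfies
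\[\Aut\big((K/B)^n\git K\big)\simeq S_n\times\Out(K),\]
and all its twisted forms are unirational. A similar formula holds for partial flags of arbitrary types when $n$ is large (cf. Theorem \ref{thm:conf}). Moreover, a connected reductive subgroup $H$ of a simple group $G$ with $\rk G\geq\dim H-\rk H+3$ is determined, together with $G$, by a single graded algebra of invariants (cf. Corollary \ref{cor:algebra}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The ground field is $\C$, except in Corollary \ref{cor:forms}. An open subset of an irreducible variety or algebraic space is {\em big} if its complement has codimension at least two; the empty set has infinite codimension. A {\em pseudo-isomorphism} is an isomorphism between big open subsets, up to restriction to smaller big open subsets. Reductive groups are not assumed to be connected. For the standard results of invariant theory we refer to \cite{MFK,PV}. We will use that the quotient of an affine algebraic group by a reductive subgroup is affine. We will also use Rosenlicht's theorem, by which the transcendence degree of a field of invariants is the codimension of a general orbit.

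\subsection{Rational homogeneous varieties}\label{ssec:RH}

Let $X$ be a rational homogeneous variety of positive dimension. The group $G:=\Aut^0(X)$ is semisimple and adjoint, and $X=G/P$ for a parabolic subgroup $P$. If $X$ is the complete flag variety of a semisimple adjoint group, then $G$ is that group (cf. \cite{Dem}).

We denote by $q_i\colon X\to X_i$, $i\in I$, the elementary contractions of $X$. They are smooth and $G$-equivariant. Let $T_i\subset T_X$ be the relative tangent bundle of $q_i$ and $f_i$ its rank, so that $f(X)=\max_if_i$. A line bundle with a nonzero section is either ample or pulled back from some $X_i$. A line bundle pulled back from every $X_i$ is trivial.

A reduced expression of the longest element of the Weyl group defines the {\em Bott--Samelson varieties} $\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_N$ (cf. \cite[\S2.2]{BK}). Here $\Sigma_0$ is a point, and $\Sigma_k$ is a $\P^1$-bundle over $\Sigma_{k-1}$ having $\Sigma_{k-1}$ as a section. Composing the birational morphism $\Sigma_N\to G/B$ with the projection to $X$, we get a surjective morphism
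\[\beta\colon\Sigma_N\longrightarrow X,\qquad\beta_*\cO_{\Sigma_N}=\cO_X.\]
It maps each fiber of each $\Sigma_k\to\Sigma_{k-1}$ into a fiber of some $q_i$.

\subsection{Orbit spaces}

Let $H\subset G$ be a closed reductive subgroup acting freely on a big invariant open subset $U\subset X$. The quotient $U/H$ is a smooth algebraic space, possibly non-separated, and $U\to U/H$ is a principal $H$-bundle. We call $U/H$ an {\em orbit space} of the pair. It is unique up to pseudo-isomorphism, and its function field is $\C(X)^H$.

Let $\Pic^H(X)$ be the group of $H$-linearized line bundles on $X$. It is finitely generated, and its image in $\Pic(X)$ has finite index. The next statement is the usual comparison for quotients of big open subsets; see \cite{HK}, and \cite[Propositions~4.6,~4.7]{BBS} for maximal tori.

\begin{lemma}\label{lem:pic}
Pullback gives an isomorphism $\Pic(U/H)\simeq\Pic^H(X)$. Under it, the sections of a line bundle on $U/H$ correspond to the invariant sections on $X$.
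\end{lemma}

\begin{proof}
By descent the statement holds with $U$ in place of $X$. Line bundles, linearizations and sections extend uniquely from $U$ to $X$, because $X$ is smooth and $U$ is big.
\end{proof}

If $L\in\Pic^H(X)$ has a nonzero invariant section, we call it {\em effective}. We then denote by $F(L)\subset\C(X)^H$ the field of ratios of invariant sections of the positive powers of $L$.

\subsection{Maximal quotients}

For $L\in\Pic^H(X)$ ample, we denote by $X^{\rm s}(L)\subset X^{\rm ss}(L)$ the stable and semistable loci. A semistable point is stable if its stabilizer is finite and its orbit is closed in $X^{\rm ss}(L)$.

\begin{definition}\label{def:max}
The quotient $Y=X^{\rm ss}(L)\git H$ is {\em maximal} if $X^{\rm s}(L)$ is big. The {\em anticanonical quotient} is the one defined by $\det T_X$ with its natural linearization.
\end{definition}

\begin{lemma}\label{lem:git}
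Let $Y=X^{\rm ss}(L)\git H$ be maximal, and let $U$ be as above. Then $(U\cap X^{\rm s}(L))/H$ is a big open subset of $Y$.
\end{lemma}

\begin{proof}
It is an open subset of $Y$ by Luna's slice theorem. Let $E\subset Y$ be a prime divisor. Since $Y$ is normal, $E$ is Cartier at its general point, so its inverse image contains a divisor of $X^{\rm ss}(L)$. This divisor meets the big open set $U\cap X^{\rm s}(L)$, hence $E$ meets its quotient.
\end{proof}

\section{Fibrations of the orbit space}\label{sec:fib}

In this section we show that pseudo-isomorphisms respect the fibrations induced by the contractions $q_i$. We work in the following situation.

\begin{setup}\label{setup}
Let $(X,H)$ be an admissible pair, with $H\subset\Aut^0(X)$ closed and reductive. Let $Z\subset X$ be the closed set of points with infinite stabilizer, so that $\codim Z\geq f(X)+2$, and set $d:=\dim X-\dim H$. For a second admissible pair $(X',H')$ we use the same notation with primes.
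\end{setup}

\subsection{Forgetful fibrations}

For every $i\in I$ we set
\[\Lambda_i:=q_i^*\Pic^H(X_i)\subset\Pic^H(X),\qquad F_i:=\C(X_i)^H\subset\C(X)^H.\]
The subgroup $\Lambda_i$ is the kernel of the degree on a curve contracted by $q_i$. In particular, it is determined by the hyperplane that it spans in $\Pic^H(X)\otimes\Q$.

\begin{lemma}\label{lem:foliation}
The set $Z_i\subset X_i$ of points with infinite stabilizer has codimension at least two, and $\trdeg F_i=d-f_i$. Let $U/H$ be an orbit space with $U\cap q_i^{-1}(Z_i)=\emptyset$. Then $T_i$ descends to a subbundle $\overline T_i\subset T_{U/H}$ of rank $f_i$, which at a general point is the common kernel of the differentials of the functions in $F_i$.
\end{lemma}

\begin{proof}
The stabilizer of a point $y\in Z_i$ contains a connected subgroup of dimension one, which fixes a point of the projective variety $q_i^{-1}(y)$. Hence $Z_i=q_i(Z)$, and
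\[\dim Z_i\leq\dim X-f(X)-2\leq\dim X_i-2.\]
Rosenlicht's theorem then gives $\trdeg F_i=\dim X_i-\dim H=d-f_i$.

If $q_i(x)\notin Z_i$, the tangent space at $x$ to the orbit of $x$ meets $T_i$ only in zero. So $T_i|_U$ embeds equivariantly as a subbundle of the pullback of $T_{U/H}$. It annihilates the functions in $F_i$, and the last claim follows by comparing ranks.
\end{proof}

\begin{lemma}\label{lem:dense}
The field $F_i$ is the union of the fields $F(L)$ with $L\in\Lambda_i$ effective. The effective classes $L\in\Lambda_i$ with $F(L)=F_i$ are Zariski dense in $\Lambda_i\otimes\Q$.
\end{lemma}

\begin{proof}
Clearly $F(L)\subset F_i$ for $L\in\Lambda_i$. Conversely, the polar divisor $D$ of a function in $F_i$ is invariant, and the function belongs to $F(\cO(D))$, where $\cO(D)$ has its natural linearization. As $F_i$ is finitely generated, a tensor product of such bundles gives an effective $L_0\in\Lambda_i$ with $F(L_0)=F_i$. Then $F(L_0\otimes L)=F_i$ for every effective $L\in\Lambda_i$. It remains to prove that the effective classes span $\Lambda_i\otimes\Q$.

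Let $E$ be the total space of a linearized line bundle $L$ on $X_i$, and write $\C(E)=\C(X_i)(t)$, where $t$ is a linear coordinate on the generic fiber. General stabilizers on $X_i$ and $E$ are finite, so $\trdeg\C(E)^H=\trdeg F_i+1$. Choose an invariant $a/b\notin\C(X_i)$, with $a,b\in\C(X_i)[t]$ coprime. An element of $H$ preserves the grading by $t$, and multiplies $a$ and $b$ by the same element of $\C(X_i)^*$. Hence the ratio of any two monomials occurring in $a$ or $b$ is invariant. Two of these monomials have different degrees, and their ratio is an invariant rational section of a nonzero power of $L$. Its divisors of zeros and poles express that power as a difference of two effective classes.
\end{proof}

\subsection{Linearizations without stable points}

The fibrations defined by ample linearizations have large fibers, as we now show.

\begin{lemma}\label{lem:det}
Let $L\in\Pic^H(X)$ be ample and effective, and assume that $\trdeg F(L)=d-e$ with $e\geq1$. Then $\codim Z\leq e+1$.
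\end{lemma}

\begin{proof}
The quotient $X^{\rm ss}(L)\git H$ has dimension $d-e<d$, so there are no stable points. By generic smoothness, a general fiber $\Phi$ of the quotient map is smooth of pure dimension $\dim H+e$. It contains a closed orbit, whose stabilizer must be infinite. Thus the locus $Z\cap\Phi$ where the infinitesimal action
\[\fh\otimes\cO_\Phi\longrightarrow T_\Phi\]
fails to be injective is nonempty. It is locally defined by the maximal minors of a matrix of size $\dim H\times(\dim H+e)$, so it has codimension at most $e+1$ in $\Phi$ (cf. \cite{EN}). Since this holds for the general fiber, the claim follows.
\end{proof}

Let $\varphi\colon U/H\to U'/H'$ be an isomorphism between orbit spaces of two admissible pairs. By Lemma \ref{lem:pic}, it identifies $\Pic^H(X)$ with $\Pic^{H'}(X')$, compatibly with invariant sections and with the fields $F(L)$. We say that $i\in I$ and $j\in I'$ are {\em matched} if $\Lambda_i=\Lambda'_j$ under this identification. In that case $F_i=F'_j$, by Lemma \ref{lem:dense}.

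\begin{proposition}\label{prop:match}
If $f(X)\leq f(X')$, then every $i\in I$ is matched with some $j\in I'$.
\end{proposition}

\begin{proof}
Let $L\in\Lambda_i$ be effective with $F(L)=F_i$, and let $L'$ be the corresponding class on $X'$. It is effective, and $\trdeg F(L')=d-f_i$. If $L'$ were ample, Lemma \ref{lem:det} would give $\codim Z'\leq f_i+1\leq f(X')+1$, against admissibility. So $L'$ lies in some $\Lambda'_j$. By Lemma \ref{lem:dense}, the hyperplane spanned by $\Lambda_i$ is then contained in the finite union of the hyperplanes spanned by the $\Lambda'_j$, and must be one of them.
\end{proof}

\section{Lifting of pseudo-isomorphisms}\label{sec:main}

By Lemma \ref{lem:git}, Theorem \ref{thm:intro} follows from the next statement, which does not require a maximal quotient to exist.

\begin{theorem}\label{thm:main}
In the situation of Setup \ref{setup}, every pseudo-isomorphism between orbit spaces of $(X,H)$ and $(X',H')$ is induced by an isomorphism $g\colon X\to X'$ with $gHg^{-1}=H'$. This isomorphism is unique up to composition with an element of $H'$.
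\end{theorem}

\begin{remark}\label{rem:gale}
The bound (\ref{eq:adm}) is optimal for every value of $f(X)$. Let $H=\PGL_k$ act diagonally on $X=(\P^{k-1})^n$, with $k\geq2$ and $n\geq 2k$; here $f(X)=k-1$. A configuration has infinite stabilizer if it does not span $\C^k$, or if it lies in the union of two complementary proper subspaces. Otherwise its stabilizer is trivial. Non-spanning configurations have codimension $n-k+1$. Spanning ones with $n_1$ and $n_2$ points in complementary subspaces of dimensions $a$ and $b$ have codimension
\[b(n_1-a)+a(n_2-b)\geq n-k,\]
with equality for $a=n_1=1$. Hence $\codim Z=n-k$, and the pair is admissible exactly when $n>2k$.

For $n=2k$ we have $\codim Z=f(X)+1$. The Gale transform, which replaces the row space of a $k\times 2k$ matrix by its orthogonal complement, is an automorphism of $(X\setminus Z)/H$. For every set $A$ of $k$ indices, it maps the divisor where the points indexed by $A$ are dependent to the divisor given by the complement of $A$. No element of $N_{\Aut(X)}(H)/H=S_{2k}$ does this. If $k\geq3$, the anticanonical quotient is moreover maximal: a non-stable configuration has $2a$ points in a subspace of dimension $a$, for some $0<a<k$, and this is a condition of codimension $a(k-a)\geq2$.
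\end{remark}

The main ingredient of the proof is the following criterion. Its last step is a known property of vector bundles that are trivial on rational curves (compare \cite{BdS}). The connections are what allows us to extend the bundle across the missing locus.

\begin{proposition}\label{prop:trivial}
Let $V$ be a vector bundle on a big open subset $U\subset X$. Assume that for every $i\in I$ it has a relative connection $\nabla_i\colon V\to V\otimes\Omega_{X/X_i}$. Then $V$ is trivial.
\end{proposition}

\begin{proof}
Let $\overline V$ be the direct image of $V$ on $X$, which is coherent since $U$ is big. As $\Omega_{X/X_i}$ is locally free, $\nabla_i$ extends to a relative connection on $\overline V$. If a morphism $\gamma\colon\P^1\to X$ has image in a fiber of some $q_i$, then $\gamma^*\overline V$ is a coherent sheaf with a connection on $\P^1$. Such a sheaf is locally free and trivial.

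Consider now the morphism $\beta\colon\Sigma_N\to X$ of Section \ref{ssec:RH}. By the above, the fiber dimension of the sheaf $\beta^*\overline V$ is constant along each fiber of $\Sigma_k\to\Sigma_{k-1}$. By induction on $k$, it is constant on $\Sigma_N$. Since $\beta$ is surjective, $\overline V$ is locally free.

The restriction of $\beta^*\overline V$ to $\Sigma_k$ is trivial on the fibers over $\Sigma_{k-1}$, so it is the pullback of its restriction to the section $\Sigma_{k-1}$. By induction again, $\beta^*\overline V$ is trivial. Then so is $\overline V=\beta_*\beta^*\overline V$.
\end{proof}

For the rest of the proof we fix an isomorphism $\varphi\colon U/H\to U'/H'$, and use it to identify both orbit spaces with a single space $Q$. After removing from $Q$ a closed subset of codimension at least two, we may assume that $U$ misses every $q_i^{-1}(Z_i)$, and likewise for $U'$. By a {\em lift} of $\varphi$ we mean a morphism $U\to U'$ over $Q$. Since $U$ and $U'$ are big, every morphism from either of them to an affine variety is constant. In particular, two lifts differ by an element of $H'$.

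\begin{proposition}\label{prop:lift}
Assume that every $i\in I$ is matched with some $j\in I'$. Then $\varphi$ has a lift $g\colon U\to U'$. It is surjective, and equivariant with respect to a surjective homomorphism $\tau\colon H\to H'$.
\end{proposition}

\begin{proof}
The fiber product $W:=U\times_QU'$ is a principal $H'$-bundle over $U$, whose sections are the lifts of $\varphi$. Let $i$ be matched with $j$. Since $F_i=F'_j$, Lemma \ref{lem:foliation} shows that the subbundles $\overline T_i$ and $\overline T{}'_j$ of $T_Q$ agree at the general point, hence everywhere. Therefore the pairs
\[(v,v')\in T_i\times T'_j\quad\mbox{with the same image in }T_Q\]
form an $H'$-invariant subbundle of $T_W$ that projects isomorphically onto $T_i$. This is a connection on $W$ along the fibers of $q_i$.

Choose an embedding $H'\subset\GL_m$. The vector bundle associated with $W$ inherits these connections, so it is trivial by Proposition \ref{prop:trivial}. Thus $W$ is a reduction of the trivial $\GL_m$-bundle, given by a morphism from $U$ to the affine variety $\GL_m/H'$. This morphism is constant. Hence $W$ is trivial, and a lift $g$ exists.

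For $h\in H$, the morphism $g\circ h$ is another lift, so $g\circ h=\tau(h)\circ g$ for a unique $\tau(h)\in H'$. This defines a homomorphism of algebraic groups $\tau$, and $g$ induces an isomorphism $H'\times^HU\simeq U'$ of principal $H'$-bundles over $Q$. We get a surjective morphism from $U'$ to $H'/\tau(H)$, which is affine because $\tau(H)$ is reductive. It must be constant, so $\tau$ is surjective, and then so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to exchanging the pairs, we may assume that $f(X)\leq f(X')$. Propositions \ref{prop:match} and \ref{prop:lift} provide a surjective lift $g\colon U\to U'$.

We claim that every $j\in I'$ is matched with some $i\in I$. If not, the matched extremal rays of $X'$ are contracted by a morphism onto a homogeneous variety of positive dimension. So there is $L'\in\Pic^{H'}(X')$ with $\dim\HH^0(X',L')\geq2$ that lies in $\Lambda'_j$ for every matched $j$. The corresponding class $L$ lies in every $\Lambda_i$, hence is trivial as a line bundle. But $L|_U\simeq g^*L'$, and $g$ is surjective, so $\dim\HH^0(X',L')\leq1$. This is a contradiction.

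We may then apply Proposition \ref{prop:lift} to $\varphi^{-1}$, obtaining a lift $g'\colon U'\to U$. The compositions $g'g$ and $gg'$ lift the identity of $Q$, so they are given by elements of $H$ and $H'$. Thus $g$ is an isomorphism. It identifies the anticanonical rings of the Fano varieties $X$ and $X'$, so it extends to an isomorphism $X\to X'$, and $gHg^{-1}=\tau(H)=H'$. Uniqueness was noted before Proposition \ref{prop:lift}.
\end{proof}

\begin{corollary}\label{cor:biregular}
In Theorem \ref{thm:intro}, let $Y$ and $Y'$ be defined by $L$ and $L'$. The map induced by $g$ is an isomorphism if and only if $g(X^{\rm ss}(L))=X'^{\,\rm ss}(L')$. If $Y$ is the anticanonical quotient, then $\Aut(Y)=\PsAut(Y)$.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. Conversely, assume that $g$ induces an isomorphism $Y\to Y'$. Some power $L'^{\,m}$ descends to a very ample line bundle on $Y'$, whose pullback to $X^{\rm ss}(L)$ is generated by invariant sections. This pullback agrees equivariantly with $g^*L'^{\,m}$ on a big open subset, hence on $X^{\rm ss}(L)$, and its sections extend to $X$. So $g(X^{\rm ss}(L))\subset X'^{\,\rm ss}(L')$, and equality holds by symmetry. The last claim follows because the normalizer of $H$ preserves the anticanonical linearization.
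\end{proof}

\section{Examples and applications}\label{sec:appl}

In this section we exhibit admissible pairs with a maximal quotient, and spell out Theorem \ref{thm:intro} for them. The group $H$ is now connected, and we set $\nu(H):=\dim H-\rk H$. This is the number of roots of $H$, and it bounds the dimension of its conjugacy classes and adjoint orbits.

\subsection{Two estimates}

Let $\xi$ be a nontrivial semisimple element of $H$, or a nonzero nilpotent element of $\fh$. We denote by $X^\xi$ its fixed locus, and by $H\cdot\xi$ its orbit under conjugation.

\begin{lemma}\label{lem:adm}
If $\codim X^\xi-\dim H\cdot\xi\geq f(X)+2$ for every such $\xi$, then $(X,H)$ is admissible.
\end{lemma}

\begin{proof}
Every point with nontrivial stabilizer lies in one of the sets $H\cdot X^\xi$. There are finitely many of them, since $\fh$ has finitely many nilpotent orbits and the elements of a maximal torus have finitely many distinct fixed loci. The centralizer of $\xi$ preserves $X^\xi$, so $\dim H\cdot X^\xi\leq\dim X^\xi+\dim H\cdot\xi$.
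\end{proof}

Let $\lambda$ be a nontrivial cocharacter of $H$. We denote by $\fg_{\geq k}$ the sum of the eigenspaces of $\lambda$ in $\fg$ of weight at least $k$, and by $M$ the largest weight. We set $\sigma(\fg):=\sum_{k\geq1}\dim\fg_{\geq k}$, which is the sum of the positive weights, and define $\fh_{\geq k}$ and $\sigma(\fh)$ in the same way.

\begin{lemma}\label{lem:anti}
Assume that the anticanonical quotient is not maximal. Then there are a nontrivial cocharacter $\lambda$ of $H$ and a $\lambda$-fixed point $x$ such that:
\begin{enumerate}
\item the sum of the weights of $\lambda$ on $T_xX$ is not positive;
\item for every $k\geq1$, the number $t_k$ of those weights that are at most $-k$ satisfies $t_k\leq\dim\fh_{\geq k}+1$.
\end{enumerate}
If $X$ is a complete flag variety, it follows that $\sigma(\fg)\leq2\sigma(\fh)+2M$.
\end{lemma}

\begin{proof}
Let $P_\lambda\subset G$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$. Its orbits are the attracting sets of the components of the fixed locus of $\lambda$. By the Hilbert--Mumford criterion, the non-stable locus is a countable union of sets $HP_\lambda x$, with $\lambda$ and $x$ satisfying (1). One of them has codimension at most one. By generic smoothness, there is $y\in P_\lambda x$ such that $\fh+\fg_{\geq0}+\fg_y$ has codimension at most one in $\fg$, where $\fg_y$ is the isotropy algebra. Hence
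\[\dim\fg/(\fg_{\geq1-k}+\fg_y)\leq\dim\fh/\fh_{\geq1-k}+1=\dim\fh_{\geq k}+1.\]
Since $P_\lambda$ preserves $\fg_{\geq1-k}$, the left-hand side does not change if we replace $y$ by $x$, and then it equals $t_k$. This proves (2).

On a complete flag variety, the tangent space at a torus fixed point contains exactly one root space from each pair of opposite roots. So the sum in (1) equals
\[\sum_{k=1}^M(\dim\fg_{\geq k}-2t_k)\geq\sigma(\fg)-2\sigma(\fh)-2M.\qedhere\]
\end{proof}

\begin{remark}\label{rem:simple}
Let $K$ be a simple adjoint group of rank $r$, with Lie algebra $\fk$ and dual Coxeter number $h^\vee\geq r+1$. For $\xi$ and $\lambda$ as above, taken in $K$, we have
\begin{equation}\label{eq:simple}
\codim(K/B)^\xi=\tfrac12\dim K\cdot\xi\geq r,\qquad\sigma(\fk)\geq rM.
\end{equation}
The equality is Steinberg's formula (cf. \cite{St}). Nonzero nilpotent orbits have dimension at least $2h^\vee-2$. If $\xi$ is semisimple, a maximal torus containing it acts faithfully on $K\cdot\xi$, and its weights at $\xi$ come in opposite pairs, so $\dim K\cdot\xi\geq2r$. For the last inequality, take $\lambda$ dominant, so that the highest root $\theta$ has weight $M$. Besides $\theta$, there are $h^\vee-2$ disjoint pairs of positive roots with sum $\theta$, whence $\sigma(\fk)\geq(h^\vee-1)M$.
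\end{remark}

\subsection{Subgroups of simple groups}

\begin{proposition}\label{prop:simple}
Let $G$ be simple and adjoint, and let $H\subset G$ be a connected reductive subgroup with $\rk G\geq\nu(H)+3$. Then $(G/B,H)$ is admissible, and its anticanonical quotient is maximal.
\end{proposition}

\begin{proof}
By (\ref{eq:simple}) we have $\codim X^\xi-\dim H\cdot\xi\geq\rk G-\nu(H)\geq3$, so Lemma \ref{lem:adm} applies. For every $\lambda$ we have $2\sigma(\fh)+2M\leq(\nu(H)+2)M<\sigma(\fg)$, and we conclude by Lemma \ref{lem:anti}.
\end{proof}

Let $V(\mu)$ be the irreducible $G$-module of highest weight $\mu$, and let $2\rho$ be the sum of the positive roots. By the Borel--Weil theorem, the anticanonical quotient of $G/B$ is the projective spectrum of
\[R(G,H):=\bigoplus_{k\geq0}V(2k\rho)^H.\]
Theorem \ref{thm:intro} then gives the following.

\begin{corollary}\label{cor:algebra}
Let $H\subset G$ and $H'\subset G'$ be as in Proposition \ref{prop:simple}. The graded algebras $R(G,H)$ and $R(G',H')$ are isomorphic if and only if some isomorphism $G\to G'$ maps $H$ onto $H'$.\qed
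\end{corollary}

\begin{remark}
The Hilbert function of $R(G,H)$ is not enough to recover $H$. An, Yu and Yu found non-isomorphic connected reductive subgroups of a special linear group whose spaces of invariants have the same dimension in every representation (cf. \cite{AYY}). Embedding that group in $\PGL_N$, with $N$ large, we get two algebras that have the same Hilbert function and, by Corollary \ref{cor:algebra}, are not isomorphic.
\end{remark}

\begin{example}
Let $H$ be a maximal torus of a simple adjoint group $G$ not of type ${\rm A}_1$ or ${\rm A}_2$, acting on $G/B$. The fixed locus of a one-dimensional subtorus has codimension $\dim G/P\geq3$, for some proper parabolic subgroup $P$. The action is free on a big open subset by \cite[Lemma~4.5]{BBS}, so the pair is admissible. It has maximal geometric quotients by \cite[Propositions~4.4,~4.8]{BBS}. By Theorem \ref{thm:intro}, their group of pseudo-automorphisms is the automorphism group of the root system of $G$.
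\end{example}

\subsection{Configurations of flags}

Let $K$ be a simple adjoint group of rank $r$, acting diagonally on $X=K/P_1\times\dots\times K/P_n$, where the $P_a$ are proper parabolic subgroups. We set
\[\Gamma:=\{(s,\tau)\in S_n\times\Out(K)\mid\tau(P_a)\mbox{ is conjugate to }P_{s(a)}\mbox{ for every }a\}.\]

\begin{theorem}\label{thm:conf}
Assume that either
\begin{enumerate}
\item[(a)] every $P_a$ is a Borel subgroup and $(n-2)r\geq3$, or
\item[(b)] $n\geq2\dim K$.
\end{enumerate}
Then the anticanonical quotient of $X$ is maximal, and its automorphism group is $\Gamma$. Every maximal quotient $Y$ satisfies $\PsAut(Y)\simeq\Gamma$, and determines $(X,K)$ among all admissible pairs. In case {\rm(a)}, $\Gamma=S_n\times\Out(K)$.
\end{theorem}

\begin{proof}
In case (a), the variety $X$ is the complete flag variety of $G=K^n$. By (\ref{eq:simple}),
\[\codim X^\xi-\dim K\cdot\xi\geq(n-2)r\geq3,\qquad\sigma(\fg)-2\sigma(\fk)=(n-2)\sigma(\fk)\geq3M.\]
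So the pair is admissible and the anticanonical quotient is maximal, by Lemmas \ref{lem:adm} and \ref{lem:anti}.

In case (b), set $\nu=\nu(K)$, so that $f(X)\leq\nu/2$ and $n\geq2\nu+2$. Every $\xi$ acts nontrivially on each factor. Hence $\codim X^\xi-\dim K\cdot\xi\geq n-\nu\geq f(X)+2$, and the pair is admissible. Suppose that $\lambda$ and $x$ are as in Lemma \ref{lem:anti}, and let $m$ be the largest weight of $\lambda$ on $\fk$. There are $t_1\leq\nu/2+1$ negative weights at $x$, each of them at least $-m$. On at least $n-t_1$ factors there are no negative weights. On such a factor, $x$ lies in the fixed component with dense attracting set, where the weight $m$ of the highest root occurs. The sum of all the weights is then at least $(n-2t_1)m>0$, a contradiction. So the anticanonical quotient is maximal.

By Theorem \ref{thm:intro} and Corollary \ref{cor:biregular}, it remains to compute the normalizer of $K$. Every automorphism of $X$ permutes the factors, because each $\Aut^0(K/P_a)$ is simple (cf. \cite{Dem}). If it normalizes $K$, it induces some $\tau\in\Aut(K)$ and consists of $\tau$-equivariant isomorphisms $K/P_a\to K/P_{s(a)}$. Such an isomorphism exists exactly when $\tau(P_a)$ is conjugate to $P_{s(a)}$. It is then unique, since parabolic subgroups are self-normalizing. Therefore $N_{\Aut(X)}(K)/K\simeq\Gamma$.
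\end{proof}

We end with an arithmetic consequence, obtained by the twisting argument of \cite{Sk}. For $K=\PGL_2$ and $n=5$ it gives the theorem of Enriques and Swinnerton-Dyer, in characteristic zero, that a quintic del Pezzo surface has a rational point.

\begin{corollary}\label{cor:forms}
Let $K$ be a split simple adjoint group over $\Q$ with $(n-2)\rk K\geq3$, and let $Y$ be the anticanonical quotient of $(K/B)^n$. Then every form of $Y$ over a field $k$ of characteristic zero is unirational over $k$.
\end{corollary}

\begin{proof}
A pinning of $K$ gives an action of $\Gamma=S_n\times\Out(K)$ on $X=(K/B)^n$, defined over $\Q$, for which $X\dashrightarrow Y$ is equivariant. By Theorem \ref{thm:conf}, the automorphism group scheme of $Y$ is the constant group $\Gamma$. So a $k$-form of $Y$ is the twist of $Y$ by a $\Gamma$-torsor, and it is dominated by the twist of $X$ by the same torsor. The open Bruhat cell around the base point of $X$ is $\Gamma$-invariant, and the exponential map identifies it equivariantly with a linear representation of $\Gamma$. By Hilbert's Theorem 90, its twist is an affine space over $k$.
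\end{proof}

\end{document}
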